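\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\newcommand*\Pcal{\mathcal P}
\newcommand*\Hcal{\mathcal H}
\newcommand*\Tcal{\mathcal T}
\newcommand*\Nbb{\mathbb N}
\newcommand*\Rbb{\mathbb R}
\newcommand*\Bbar{\overline{\mathbb B}}
\newcommand*\NX{{N^1\!X}}
\newcommand*\eps{\varepsilon}
\newcommand*\loc{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand*{\theenumi}{(\alph{enumi})}
\renewcommand*{\labelenumi}{\theenumi}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Newtonian spaces based on quasi-Banach function lattices with absolutely continuous quasi-norm are studied. Suppose that the metric space is complete and that the lattice contains the characteristic functions of balls. Continuous functions are then shown to be dense. So are Lipschitz functions if the measure is carried by countably many sets of finite Hausdorff dimension. No Poincar\'e inequality, doubling condition or bound for a maximal operator is needed. The hypothesis on the dimension is optimal on the scale of Hausdorff gauges. In particular, there is a compact metric measure space on which Lipschitz functions are not dense in $N^{1,p}$ for any $p\in[1,\infty]$, which answers a question of Eriksson-Bique. Without local completeness, even continuous functions may fail to be dense in $N^{1,p}$.
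\end{abstract}

\title[Lipschitz approximation of Newtonian functions]{Lipschitz approximation of Newtonian functions\\without Poincar\'e inequalities\\and its failure in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Newtonian spaces carry first-order Sobolev theory over to a metric measure space $\Pcal$. They are defined by means of the upper gradients of Heinonen and Koskela~\cite{HeiKos}. The spaces $N^{1,p}$, built on $L^p$, are due to Shanmugalingam~\cite{Sha}, and Mal\'y~\cite{Mal1} developed the theory of the spaces $\NX$, where $L^p$ gives way to an arbitrary quasi-Banach function lattice $X$. Lipschitz functions play the part of smooth functions here, so it is a basic problem to decide when they are dense.

The classical approach requires a doubling measure and a Poincar\'e inequality. It was used for $N^{1,p}$ in~\cite{Sha}, and for Orlicz, variable exponent and Lorentz norms in~\cite{Tuo,HarHasPer,CosMir}. Its most general outcome is the theorem of Mal\'y~\cite[Theorem~4.6]{Mal3}: Lipschitz functions are dense in $\NX$ if the measure is doubling, $\Pcal$ supports a $p$-Poincar\'e inequality, the quasi-norm of $X$ is absolutely continuous, and
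\begin{equation}
\label{eq:weak}
  \|\sigma\chi_{\{M_pv>\sigma\}}\|_X\to0\quad\text{as }\sigma\to\infty\quad\text{for every }v\in X,
\end{equation}
where $M_pv(x)=\sup_{B\ni x}(\fint_B|v|^p\,d\mu)^{1/p}$. Absolute continuity cannot be omitted, by \cite[Example~7.5]{Mal3}.

Much more is known for $X=L^p$, $1\le p<\infty$, when $\Pcal$ is complete. Lipschitz functions are then always dense \emph{in energy}, which is weaker than density in norm. This was proved by Ambrosio, Gigli and Savar\'e~\cite{AGS} for $p>1$ and by Eriksson-Bique~\cite{EB} for all $p$. Density in norm was obtained by Ambrosio, Colombo and Di~Marino~\cite{ACD} for doubling metrics and $p>1$, and by Eriksson-Bique and Soultanis~\cite{EBS} for spaces of finite Hausdorff dimension and all $p$. Eriksson-Bique and Poggi-Corradini~\cite{EBPC} showed that continuous functions are dense in $N^{1,p}$ on every locally complete space.

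Two problems were left open in~\cite{EB}. The first is to treat general function norms, for which completeness was suggested there to be essentially sufficient. The second is whether Lipschitz functions are dense in norm in $N^{1,p}$ on every complete space; it is also raised in~\cite{EBPC} and~\cite[Section~7.2.2]{AILP}. Bj\"orn and Bj\"orn~\cite[Section~8]{BB} pointed out that no space at all was known on which locally Lipschitz functions fail to be dense.

The present paper addresses both problems. Let $X$ have absolutely continuous quasi-norm and contain the characteristic functions of balls. We prove in Theorem~\ref{thm:main} that continuous functions are dense in $\NX$ on every complete space, and that \emph{Lipschitz functions are dense whenever, in addition, the measure is carried by countably many sets of finite Hausdorff dimension}. Every doubling measure is of this kind. On complete spaces, the Poincar\'e inequality and \eqref{eq:weak} can thus be removed from Mal\'y's theorem, together with all the conditions on fundamental functions and Boyd indices derived from them. The lattice need not be normable or rearrangement-invariant, and it need not embed into $L^1_\loc$. If $X$ does not contain the characteristic functions of balls, then we identify the closure of the Lipschitz functions exactly (Theorem~\ref{thm:general}).

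The second problem has a negative answer. Theorem~\ref{thm:counter} provides \emph{a compact space on which Lipschitz functions are not dense in $N^{1,p}$ for any $p\in[1,\infty]$}, nor in $\NX$ for any Banach function space $X$. The space can be made null for any prescribed Hausdorff gauge that is not bounded below by a power. This gives an exact description of the gauges that guarantee density (Corollary~\ref{cor:gauge}).

Mal\'y's theorem does not assume completeness, and on non-complete spaces it is not a special case of Theorem~\ref{thm:main}. In that setting, we replace \eqref{eq:weak} by a necessary and sufficient condition and show by an example that some condition is needed. We also construct an Ahlfors regular subset of the plane on which continuous functions are not dense in $N^{1,p}$ and Newtonian functions need not be quasicontinuous. This settles in the negative the question on quasicontinuity in arbitrary metric spaces recalled in the introduction of~\cite{BBM}.

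The plan of the positive result comes from~\cite{EB,EBS}: one first approximates with a control of the gradients and then uses finite dimensionality to pass to convex combinations. To make it work in every lattice, we keep all gradients below a single function in $X$, and we carry out the second step with genuine upper gradients, without reference to the norm of $X$ or to its dual.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Dominated Lipschitz approximations and continuous approximations are constructed in Section~\ref{sec:cont}. Section~\ref{sec:convex} turns dominated convergence into norm convergence. The density theorems are proved in Section~\ref{sec:main}, and the compact counterexample is given in Section~\ref{sec:infinite}, which can be read on its own. Section~\ref{sec:noncomplete} deals with non-complete spaces.

\section{Preliminaries}
\label{sec:prelim}

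Throughout, $\Pcal=(\Pcal,d,\mu)$ is a metric space with a Borel regular measure such that $0<\mu(B)<\infty$ for every ball $B$. Then $\Pcal$ is separable and $\mu$ is outer regular. We call $\Pcal$ \emph{locally complete} if every point has a complete neighborhood, and $\mu$ \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls.

A \emph{gauge} is a non-decreasing function $h:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and tends to $0$ at $0$. The associated Hausdorff measure, defined by the sums $\sum_i h(\diam E_i)$, is denoted by $\Hcal^h$, or by $\Hcal^s$ if $h(t)=t^s$.

\begin{df}
The measure $\mu$ is \emph{countably finite-dimensional} if $\Pcal$ can be covered, up to a $\mu$-null set, by countably many sets of finite Hausdorff dimension.
\end{df}

The dimensions of these sets need not be bounded. A space with a doubling measure has finite Hausdorff dimension, so doubling measures satisfy the definition.

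A \emph{quasi-Banach function lattice} is a space $X=\{u\text{ measurable}:\|u\|_X<\infty\}$, where $\|\cdot\|_X$ is absolutely homogeneous, vanishes precisely on the functions that are zero a.e., and satisfies $\|u\|_X\le\|v\|_X$ whenever $|u|\le|v|$ a.e. It is also required that, for some constant $c\ge1$,
\begin{equation}
\label{eq:RF}
  \|u+v\|_X\le c(\|u\|_X+\|v\|_X)\quad\text{and}\quad
  \biggl\|\sum_{n=1}^\infty|u_n|\biggr\|_X\le\sum_{n=1}^\infty c^n\|u_n\|_X .
\end{equation}
Functions in $X$ are finite a.e. As in~\cite{Mal1}, the quasi-norm is taken to be continuous, which can be achieved by renorming. It is \emph{absolutely continuous} if $\|u\chi_{E_n}\|_X\to0$ whenever $u\in X$ and the measurable sets $E_n$ decrease to a null set. About \emph{Banach function spaces} we only need to know that they satisfy $L^\infty\subset X\hookrightarrow L^1$ when $\mu(\Pcal)<\infty$.

\begin{lem}
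\label{lem:DCT}
Let $X$ have absolutely continuous quasi-norm. If $|f_n|\le F\in X$ and $f_n\to0$ a.e., then $\|f_n\|_X\to0$. In particular, $\|F\chi_{E_n}\|_X\to0$ if $\mu(E_n)\to0$.
\end{lem}

\begin{proof}
For $\eps>0$, the sets $A_n=\{\sup_{k\ge n}|f_k|>\eps F\}$ decrease to a null set, and $\|f_n\|_X\le c(\|F\chi_{A_n}\|_X+\eps\|F\|_X)$. This proves the first claim. The second follows, since every subsequence of $\chi_{E_n}$ has a further subsequence that tends to zero a.e.
\end{proof}

A \emph{curve} is a non-constant rectifiable path $\gamma:[0,l_\gamma]\to\Pcal$ parametrized by arc length. A Borel function $g\ge0$ is an \emph{upper gradient} of an everywhere defined function $u$ if
\begin{equation}
\label{eq:ug}
  |u(\gamma(0))-u(\gamma(l_\gamma))|\le\int_\gamma g\,ds
\end{equation}
for all curves, where the left-hand side is $\infty$ if one of the two values is infinite. A measurable $g\ge0$ is an \emph{$X$-weak upper gradient} if there is a Borel function $0\le\rho\in X$ such that \eqref{eq:ug} holds whenever $\int_\gamma\rho\,ds<\infty$. The \emph{Newtonian space} $\NX$ consists of the measurable functions with
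\[
  \|u\|_\NX=\|u\|_X+\inf_g\|g\|_X<\infty,
\]
the infimum being over the upper gradients of $u$. We write $N^{1,p}=N^1L^p$. The \emph{capacity} of $E\subset\Pcal$ is $C_X(E)=\inf\{\|u\|_\NX:u\ge1\text{ on }E\}$, and \emph{q.e.} means outside a set of zero capacity.

We use the following facts from \cite[Theorems~3.4 and~7.1, Corollaries~5.7 and~6.14, Propositions~3.6 and~6.15]{Mal1} and \cite[Lemma~3.3]{Mal3}.
\begin{itemize}
\item[(N1)] The space $\NX$ is complete, and its quasi-norm does not change if the infimum is taken over $X$-weak upper gradients.
\item[(N2)] Countable unions of sets of zero capacity have zero capacity. Functions in $\NX$ are finite q.e., and $\|u\|_\NX=0$ if and only if $u=0$ q.e. Two functions in $\NX$ that agree a.e.\ agree q.e.
\item[(N3)] If $g\in X$ is an $X$-weak upper gradient of $u\in\NX$ and $k\in\Rbb$, then so is $g\chi_{\{u\ne k\}}$.
\end{itemize}
If $u\in\NX$ is bounded with an upper gradient $g$, and $\eta:\Pcal\to[0,1]$ is $L$-Lipschitz, then $g+L|u|$ is an $X$-weak upper gradient of $\eta u$. This is the product rule along the curves with $\int_\gamma g\,ds<\infty$.

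Finally, by Lebesgue's differentiation theorem, a \emph{bounded} Borel function $\rho\ge0$ is an upper gradient of a Lipschitz function $f$ if and only if
\begin{equation}
\label{eq:der}
  |(f\circ\gamma)'(t)|\le\rho(\gamma(t))\quad\text{for every curve $\gamma$ and a.e.\ }t\in[0,l_\gamma].
\end{equation}

\section{Approximation by continuous functions}
\label{sec:cont}

In this section, $X$ has absolutely continuous quasi-norm and nothing is assumed about the dimension. We approximate functions of the following special form; the general case is reduced to it in Section~\ref{sec:main}.

\begin{df}
A pair $(u,W)$ is \emph{admissible} if $W\subset\Pcal$ is a bounded open set with complete closure, $\chi_W\in X$, $u\in\NX$, and $0\le u\le\chi_W$ everywhere.
\end{df}

The idea of extending $u$ from a compact set along paths, with a weight that penalizes non-compact families of paths, is taken from~\cite{EB,EBPC} and has its roots in~\cite{Che,HeiKos}. We use paths in an ambient Banach space instead of discrete chains. A Banach space embedding was used for density in energy, in a different way, in~\cite{LucPas}.

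\begin{pro}
\label{pro:dom}
Let $(u,W)$ be admissible. Then the following hold.
\begin{enumerate}
\item\label{it:dom-lip} There are $G\in X$ and Lipschitz functions $f_m$ such that $0\le f_m\le\chi_W\le G$, $f_m\to u$ a.e., and each $f_m$ has a bounded upper gradient that does not exceed $G$.
\item\label{it:dom-cont} The function $u$ is a limit in $\NX$ of continuous functions that vanish outside $W$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that $W\ne\emptyset$. Regard $\Pcal$ as a subset of a Banach space $Z$. The closure $F$ of $W$ in $\Pcal$ is complete, and hence closed in $Z$. Let $g_0\in X$ be an upper gradient of $u$.

\emph{Step 1: the weight.}
Put $A_j=W\cap\{g_0\le j\}$. As $F$ is complete and separable and $\mu(F)<\infty$, the theorems of Ulam and Lusin together with Lemma~\ref{lem:DCT} give compact sets $K_j\subset A_j$ such that $u|_{K_j}$ is continuous and $\|\chi_{A_j\setminus K_j}\|_X\le(2c)^{-j}$. Passing to finite unions, we may assume that $K_j\subset K_{j+1}$. Define
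\[
  g=1+\sum_{j=1}^\infty\chi_{Z\setminus K_j}\quad\text{on }Z,\qquad G=g\chi_W\quad\text{on }\Pcal.
\]
Then $\{g\le j\}=K_j$. Thus $g$ is lower semicontinuous, $g\ge g_0$ on $\Pcal$, and $g=\infty$ on $Z\setminus W$. Moreover,
\[
  G\le\chi_W+\sum_{j=1}^\infty\chi_{\{g_0>j\}}+\sum_{j=1}^\infty\chi_{A_j\setminus K_j}
  \le\chi_W+g_0+\sum_{j=1}^\infty\chi_{A_j\setminus K_j},
\]
so $G\in X$ by \eqref{eq:RF}. In particular, $G<\infty$ a.e., whence $\mu(W\setminus K_j)\to0$. The functions
\[
  g_n(z)=\min\Bigl\{n,\ \inf_{w\in Z}\bigl(g(w)+n\|z-w\|\bigr)\Bigr\}
\]
are continuous, satisfy $1\le g_n\le n$, and increase to $g$. Distinguishing between $w\in K_j$ and $w\notin K_j$, we see that
\begin{equation}
\label{eq:gn}
  g_n(z)\ge\min\{j,\,n\dist(z,K_j)\}\quad\text{for }n\ge j.
\end{equation}

\emph{Step 2: extension from a compact set.}
Fix $m$ with $K_m\neq\emptyset$. For $z\in Z$, let
\[
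  \psi_n(z)=\sup_\gamma\biggl(u(\gamma(0))-\int_\gamma g_n\,ds\biggr),
\]
where $\gamma$ runs over the rectifiable paths in $Z$, constant ones included, that start in $K_m$ and end at $z$. Then $\psi_{n+1}\le\psi_n\le1$, and $\psi_n\ge u$ on $K_m$. Concatenation of paths shows that $g_n$ is an upper gradient of $\psi_n$ in $Z$. In particular, $\psi_n$ is $n$-Lipschitz.

The set $A=K_m\cup(\Pcal\setminus W)$ is the union of two disjoint closed subsets of $\Pcal$, so $u|_A$ is continuous. We claim that
\begin{equation}
\label{eq:epsn}
  \eps_n:=\sup_A(\psi_n-u)\to0.
\end{equation}
The numbers $\eps_n$ are non-negative and non-increasing. If \eqref{eq:epsn} fails, then there are $\eps>0$ and paths $\gamma_n$ from $y_n\in K_m$ to $x_n\in A$ with
\begin{equation}
\label{eq:bad}
  \int_{\gamma_n}g_n\,ds\le u(y_n)-u(x_n)-\eps\le1.
\end{equation}
Their lengths $L_n$ are at most $1$. We parametrize them on $[0,1]$ with constant speed.

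Given $\eta>0$, choose $j\ge m$ with $j\eta>1$. For all large $n$, \eqref{eq:gn} shows that $g_n\ge j$ wherever $\dist(\cdot,K_j)\ge\eta$. Since $\gamma_n$ starts in $K_j$, it cannot reach the distance $2\eta$ from $K_j$ without violating \eqref{eq:bad}. Hence the union of the images of all $\gamma_n$ is totally bounded. By the Arzel\`a--Ascoli theorem, $L_n\to L$ and $\gamma_n\to\gamma$ uniformly along a subsequence, where $\gamma$ is an $L$-Lipschitz path. For each $k$, we have along this subsequence
\[
  \int_\gamma g_k\,ds\le L\int_0^1g_k(\gamma(t))\,dt=\lim_{n}\int_{\gamma_n}g_k\,ds\le\liminf_{n}\int_{\gamma_n}g_n\,ds.
\]
By monotone convergence, $\int_\gamma g\,ds\le\liminf_n\int_{\gamma_n}g_n\,ds\le1$. The path $\gamma$ starts in $K_m$, and $g=\infty$ on the open set $Z\setminus F$. Therefore $\gamma$ lies in $F\subset\Pcal$, and $\gamma(1)\in A$. Now \eqref{eq:bad} and the continuity of $u|_A$ give
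\[
  \int_\gamma g_0\,ds\le\int_\gamma g\,ds\le u(\gamma(0))-u(\gamma(1))-\eps.
\]
This is impossible for a constant path, and it contradicts \eqref{eq:ug} otherwise. Thus \eqref{eq:epsn} holds.

\emph{Step 3: conclusion.}
The Lipschitz functions $v_n=(\psi_n-\eps_n)^+|_\Pcal$ satisfy
\[
  0\le v_n\le\chi_W\quad\text{on }\Pcal,\qquad u-\eps_n\le v_n\le u\quad\text{on }K_m.
\]
The derivative of a Lipschitz function of one variable vanishes a.e.\ on its zero set. Hence, by \eqref{eq:der}, $g_n\chi_W\le G$ is a bounded upper gradient of $v_n$. Taking $f_m=v_n$ with $\eps_n<1/m$ proves~\ref{it:dom-lip}.

Let $v=\sup_nv_n$. For $n\ge k$ we have $v_n\le\psi_k^+\le v_k+\eps_k$. Thus $v$ is the uniform limit of $\max\{v_1,\dots,v_k\}$ and is continuous. It satisfies $0\le v\le\chi_W$, equals $u$ on $K_m$, and inherits the common upper gradient $G$ of the functions $v_n$. By (N1) and (N3),
\[
  \|u-v\|_\NX\le\|\chi_{W\setminus K_m}\|_X+\|(g_0+G)\chi_{W\setminus K_m}\|_X.
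\]
Since $G$ does not depend on $m$, the right-hand side tends to zero as $m\to\infty$ by Lemma~\ref{lem:DCT}. This proves~\ref{it:dom-cont}.
\end{proof}

\section{Convex combinations of Lipschitz functions}
\label{sec:convex}

Our next goal is to upgrade the convergence in Proposition~\ref{pro:dom}\,\ref{it:dom-lip}. Completeness plays no role in this section, and the lattice $X$ enters only at its very end.

Let $f$ be Lipschitz. By \eqref{eq:der}, the infimum of countably many bounded upper gradients of $f$ is again one. Minimizing $\int\rho w\,d\mu$ for a fixed positive $w\in L^1$, we obtain a bounded upper gradient $\rho_f$ such that $\rho_f\le\rho$ a.e.\ for every bounded upper gradient $\rho$ of $f$.

Now fix a sequence of Lipschitz functions $f_i$ with Lipschitz constants $L_i$. Let $c_{00}$ be the space of finitely supported real sequences, with unit vectors $e_i$, and write $f_\xi=\sum_i\xi_if_i$ for $\xi\in c_{00}$. For a finite set $I\subset\Nbb$, we identify $\Rbb^I$ with the span of $\{e_i:i\in I\}$.

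\begin{lem}
\label{lem:semi}
There are seminorms $|\cdot|_x$ on $c_{00}$, $x\in\Pcal$, with the following properties.
\begin{enumerate}
\item\label{it:s1} For every $\xi$, the function $x\mapsto|\xi|_x$ is Borel and at most $\sum_iL_i|\xi_i|$.
\item\label{it:s2} For every curve $\gamma$ and a.e.\ $t$, the inequality $|\sum_i\xi_i(f_i\circ\gamma)'(t)|\le|\xi|_{\gamma(t)}$ holds for all $\xi$.
\item\label{it:s3} If $\rho$ is a bounded upper gradient of $f_\xi$, then $|\xi|_x\le\rho(x)$ for a.e.\ $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the countably many $\xi$ with rational entries. By minimality, there is a Borel null set $S$ such that, for $x\notin S$, the map $\xi\mapsto\rho_{f_\xi}(x)$ is subadditive, absolutely homogeneous over the rationals, and bounded by $\sum_iL_i|\xi_i|$. Let $|\cdot|_x$ be its extension by continuity on each $\Rbb^I$. For $x\in S$, put $|\xi|_x=\sum_iL_i|\xi_i|$. Properties~\ref{it:s1} and~\ref{it:s2} hold for rational $\xi$, and hence for all $\xi$. In~\ref{it:s3}, the function $\rho+\sum_iL_i|\xi_i-\zeta_i|$ is a bounded upper gradient of $f_\zeta$, and we let rational $\zeta$ tend to $\xi$ within a fixed $\Rbb^I$.
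\end{proof}

We will show that the rank of $|\cdot|_x$ is bounded by the Hausdorff dimension. The corresponding bound for $p$-weak upper gradients is due to Eriksson-Bique and Soultanis~\cite{EBS}, and much finer results in this spirit were obtained by De~Philippis and Rindler~\cite{DPR}. The direct proof below uses the patching of rescaled test functions that is familiar from the theory of quasiconvexity. Let $\mathbb B$ denote the open unit ball in $\Rbb^N$.

\begin{lem}
\label{lem:test}
Let $a$ be a norm on $\Rbb^N$ and $0<s<N$. Let $\Tcal$ be the set of Borel probability measures $\tau$ on $\Bbar$ with $\tau(\frac12\Bbar)\ge2^{-s}$. Then there are $\delta>0$ and finitely many pairs $(\xi^j,\phi^j)\in\Rbb^N\times C^1_c(\mathbb B)$ such that every $\tau\in\Tcal$ satisfies
\[
  \int a(\xi^j+\nabla\phi^j)\,d\tau\le a(\xi^j)-\delta\quad\text{for some }j.
\]
\end{lem}

\begin{proof}
The set $\Tcal$ is weak$^*$ compact and the integrals in question depend continuously on $\tau$. It therefore suffices to find, for each $\tau\in\Tcal$, a pair with $\int a(\xi+\nabla\phi)\,d\tau<a(\xi)$.

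Suppose that there is none. Then $t\mapsto\int a(\xi+t\nabla\phi)\,d\tau$ has a minimum at $t=0$. If $a$ is differentiable at $\xi$, it follows that
\[
  \int\nabla a(\xi)\cdot\nabla\phi\,d\tau=0\quad\text{for all }\phi\in C^1_c(\mathbb B).
\]
The vectors $\nabla a(\xi)$ span $\Rbb^N$. Indeed, if $w$ is orthogonal to all of them, then the Lipschitz function $a$ is constant in the direction of $w$, so that $a(w)=a(0)=0$. Hence the distributional gradient of $\tau$ vanishes in $\mathbb B$, and $\tau|_{\mathbb B}$ is a multiple of the Lebesgue measure. This gives $\tau(\frac12\Bbar)\le2^{-N}<2^{-s}$, a contradiction.
\end{proof}

\begin{pro}
\label{pro:rank}
Let $E\subset\Pcal$ have Hausdorff dimension less than $N$, and let $I\subset\Nbb$ have $N$ elements. Then, for a.e.\ $x\in E$, the seminorm $|\cdot|_x$ is not a norm on $\Rbb^I$.
\end{pro}

\begin{proof}
Identify $\Rbb^I$ with $\Rbb^N$ and put $\varphi=(f_i)_{i\in I}:\Pcal\to\Rbb^N$. Choose $s\in(0,N)$ with $\Hcal^s(E)=0$. Enlarging $E$, we may assume that it is Borel. Suppose that $|\cdot|_x$ is a norm on $\Rbb^N$ for all $x$ in a subset of $E$ of positive measure.

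The norms on $\Rbb^N$ form a separable metric space under uniform convergence on $\Bbar$. Hence there is a norm $a$ each of whose neighborhoods contains $|\cdot|_x$ for a set of $x\in E$ of positive measure. Take $\delta$ and $(\xi^j,\phi^j)$ from Lemma~\ref{lem:test}, and let $R=\max_j(|\xi^j|+\|\nabla\phi^j\|_\infty)$. There is a Borel set $U\subset E$ with $0<\mu(U)<\infty$ such that
\begin{equation}
\label{eq:close}
  \bigl||\zeta|_x-a(\zeta)\bigr|\le\delta/4\quad\text{for }x\in U\text{ and }|\zeta|\le R.
\end{equation}
The image $\nu$ of $\mu|_U$ under $\varphi$ is concentrated on a Borel set $H$ with $\Hcal^s(H)=0$.

All balls $B(y,r)\subset\Rbb^N$ in this proof are closed. For $\nu$-a.e.\ $y$, there are arbitrarily small $r>0$ such that
\begin{equation}
\label{eq:scale}
  \nu(B(y,r/2))\ge2^{-s}\nu(B(y,r))>0.
\end{equation}
Indeed, a point in the support of $\nu$ for which this fails belongs to one of the sets $Y_k=\{y:\nu(B(y,r))\le kr^s\text{ for all }r>0\}$, and $\nu(Y_k\cap H)\le k\Hcal^s(H)=0$.

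If \eqref{eq:scale} holds, then the restriction of $\nu$ to $B(y,r)$, rescaled to $\Bbar$ and normalized, belongs to $\Tcal$. As there are only finitely many pairs $(\xi^j,\phi^j)$, one of them, say $(\xi,\phi)$, has the following property. The set of centers $y$ of arbitrarily small balls satisfying
\begin{equation}
\label{eq:gain}
  \int_{B(y,r)}a\Bigl(\xi+\nabla\phi\Bigl(\frac{z-y}{r}\Bigr)\Bigr)\,d\nu(z)\le(a(\xi)-\delta)\,\nu(B(y,r))
\end{equation}
has outer $\nu$-measure $2\kappa>0$. We apply the Vitali covering theorem for Radon measures in $\Rbb^N$, see \cite[Theorem~2.8]{Mat}. For every $k\in\Nbb$, it yields finitely many disjoint balls $B_l=B(y_l,r_l)$ that satisfy \eqref{eq:gain}, with $r_l<1/k$ and $\sum_l\nu(B_l)\ge\kappa$. Put
\[
  F_k(z)=\sum_lr_l\,\phi\Bigl(\frac{z-y_l}{r_l}\Bigr)\quad\text{and}\quad\rho_k(x)=\bigl|\xi+\nabla F_k(\varphi(x))\bigr|_x.
\]
Then $F_k\to0$ uniformly and $|\xi+\nabla F_k|\le R$. The Borel functions $\rho_k$ are uniformly bounded on $\Pcal$. By the chain rule and Lemma~\ref{lem:semi}\,\ref{it:s2}, $\rho_k$ is an upper gradient of $f_\xi+F_k\circ\varphi$. Since $\nabla F_k=0$ outside the balls $B_l$, \eqref{eq:close} and \eqref{eq:gain} give
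\begin{equation}
\label{eq:drop}
  \int_U(\rho_k(x)-|\xi|_x)\,d\mu(x)\le\sum_l\int_{B_l}\Bigl(a(\xi+\nabla F_k)-a(\xi)+\frac\delta2\Bigr)\,d\nu\le-\frac{\delta\kappa}2.
\end{equation}

By Mazur's lemma in $L^2(U)$, there are convex combinations $\tilde\rho_k$ of $\rho_k,\rho_{k+1},\dots$ that converge a.e.\ in $U$. Each $\tilde\rho_k$ is an upper gradient of the corresponding convex combination of the functions $f_\xi+F_n\circ\varphi$, $n\ge k$, and these combinations tend to $f_\xi$ uniformly. The reverse Fatou lemma, applied on each curve, shows that $\rho=\limsup_k\tilde\rho_k$ is a bounded upper gradient of $f_\xi$. However, $\int_U(\rho(x)-|\xi|_x)\,d\mu(x)\le-\delta\kappa/2$ by \eqref{eq:drop} and dominated convergence. This contradicts Lemma~\ref{lem:semi}\,\ref{it:s3}.
\end{proof}

We can now pass to norm convergence. Convex combinations preserve a pointwise majorant, and for that reason $X$ does not have to be locally convex.

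\begin{pro}
\label{pro:convex}
Let $\mu$ be countably finite-dimensional and let $X$ have absolutely continuous quasi-norm. Suppose that Lipschitz functions $f_n$ converge a.e.\ to $u\in\NX$. Suppose also that there is $G\in X$ such that $|f_n|\le G$ and each $f_n$ has a bounded upper gradient not exceeding $G$. Then $u$ is a limit in $\NX$ of convex combinations of the functions $f_n$.
\end{pro}

\begin{proof}
Let $|\cdot|_x$ be the seminorms associated with the sequence $(f_n)$. By Lemma~\ref{lem:semi}\,\ref{it:s3}, $\sup_n|e_n|_x\le G(x)<\infty$ for a.e.\ $x$. By Proposition~\ref{pro:rank}, the quotient of $c_{00}$ by the kernel of $|\cdot|_x$ has finite dimension for a.e.\ $x$. Thus a.e.\ $x$ belongs to one of the countably many Borel sets
\[
  U_I=\Bigl\{x:|\cdot|_x\text{ is a norm on }\Rbb^I\text{ and }\inf_{\zeta\in\mathbb Q^I}|e_n-\zeta|_x=0\text{ for all }n\Bigr\},
\]
where $I\subset\Nbb$ is finite and possibly empty. Enumerate these sets and let $I(x)$ be the first $I$ with $x\in U_I$.

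There is a unique $\zeta_n(x)\in\Rbb^{I(x)}$ with $|e_n-\zeta_n(x)|_x=0$. It is the limit, as $k\to\infty$, of the first $\zeta$ in a fixed enumeration of $\mathbb Q^{I(x)}$ that satisfies $|e_n-\zeta|_x<1/k$. Hence $\zeta_n$ is Borel as a map into $\ell^2$. We have $|\zeta_n(x)|_x\le G(x)$, and all norms on $\Rbb^{I(x)}$ are equivalent, so
\[
  M(x):=\sup_n\|\zeta_n(x)\|_{\ell^2}<\infty\quad\text{for a.e.\ }x.
\]
Choose a measurable $w>0$ with $\int M^2w\,d\mu<\infty$. Then $(\zeta_n)$ is bounded in the Hilbert space $L^2(w\,d\mu;\ell^2)$. By Mazur's lemma, there are convex combinations $\lambda^k\in c_{00}$ of $e_k,e_{k+1},\dots$ such that $\sum_n\lambda^k_n\zeta_n(x)$ converges in $\Rbb^{I(x)}$ for a.e.\ $x$. This vector differs from $\lambda^k$ by an element of the kernel of $|\cdot|_x$. Consequently,
\[
  \sigma_n(x):=\sup_{k,l\ge n}|\lambda^k-\lambda^l|_x\to0\quad\text{and}\quad\sigma_n(x)\le2G(x)\quad\text{for a.e.\ }x.
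\]
Lemma~\ref{lem:DCT} gives $\|\sigma_n\|_X\to0$ and $\|f_{\lambda^k}-u\|_X\to0$. By Lemma~\ref{lem:semi}\,\ref{it:s2}, $\sigma_n$ is an upper gradient of $f_{\lambda^k}-f_{\lambda^l}$ for $k,l\ge n$. Hence $(f_{\lambda^k})$ is a Cauchy sequence in $\NX$. Its limit exists by (N1) and equals $u$ a.e. By (N2), $f_{\lambda^k}\to u$ in $\NX$.
\end{proof}

\section{Main results on density}
\label{sec:main}

A general lattice may contain few continuous functions. To allow for this, we introduce the open set
\[
  \Omega_X=\{x\in\Pcal:\chi_{B(x,r)}\in X\text{ for some }r>0\}.
\]
Every continuous function in $X$ vanishes outside $\Omega_X$. It turns out that this is the only obstruction.

\begin{thm}
\label{thm:general}
Let $\Pcal$ be complete and let $X$ be a quasi-Banach function lattice with absolutely continuous quasi-norm. For $u\in\NX$, consider the statements:
\begin{enumerate}
\item\label{it:g1} $u=0$ q.e.\ in $\Pcal\setminus\Omega_X$;
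\item\label{it:g2} $u$ is a limit in $\NX$ of continuous functions;
\item\label{it:g3} $u$ is a limit in $\NX$ of Lipschitz functions with bounded support.
\end{enumerate}
Then \ref{it:g1} and \ref{it:g2} are equivalent. If $\mu$ is countably finite-dimensional, then all three statements are equivalent.

The same is true for locally complete $\Pcal$ if locally Lipschitz functions, with no condition on the support, are used in~\ref{it:g3}.
\end{thm}

\begin{proof}
Clearly, \ref{it:g3} implies \ref{it:g2}. If $f\in\NX$ is continuous and $\delta>0$, then $|u-f|>\delta$ on $\{|u|>\delta\}\setminus\Omega_X$. The capacity of this set is thus at most $\|u-f\|_\NX/\delta$. Hence \ref{it:g2} implies \ref{it:g1} by (N2).

Assume \ref{it:g1}. By (N2), we may suppose that $u$ is real-valued and vanishes everywhere outside $\Omega_X$. Treating $u^+$ and $u^-$ separately, we may suppose that $u\ge0$. Let $g_0\in X$ be an upper gradient of $u$ and put $u_k=\min\{(u-1/k)^+,k\}$. By (N3), the difference
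\[
  u-u_k=\min\{u,1/k\}+(u-k-1/k)^+
\]
has the $X$-weak upper gradient $g_0\chi_{\{0<u<1/k\}}+g_0\chi_{\{u>k\}}$. Thus $u_k\to u$ in $\NX$ by Lemma~\ref{lem:DCT}. Moreover, $\chi_{\{u_k>0\}}\le ku\in X$. After scaling, we may therefore assume that $0\le u\le1$ and that $A=\{u>0\}$ satisfies $\chi_A\in X$.

Next, fix $x_0\in\Pcal$ and let $\beta_k=(1-\dist(\cdot,B(x_0,k)))^+$. By the product rule and (N3), $(1-\beta_k)u$ has the $X$-weak upper gradient $(g_0+u)\chi_{\Pcal\setminus B(x_0,k)}$. So $\beta_ku\to u$ in $\NX$, and we may also assume that $A$ is bounded.

Cover $A\subset\Omega_X$ by countably many balls $D_i$ with $\chi_{D_i}\in X$. Outer regularity and Lemma~\ref{lem:DCT} give open sets $W_i$ such that $A\cap D_i\subset W_i\subset D_i$ and $\|\chi_{W_i\setminus A}\|_X\le(2c)^{-i}$. Let $W$ be the intersection of $\bigcup_iW_i$ with an open ball containing $A$. Then $0\le u\le\chi_W$, and $\chi_W\in X$ by \eqref{eq:RF}.

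If $\Pcal$ is complete, then $(u,W)$ is admissible. Now \ref{it:g2} follows from Proposition~\ref{pro:dom}\,\ref{it:dom-cont}. For countably finite-dimensional $\mu$, \ref{it:g3} follows from Propositions~\ref{pro:dom}\,\ref{it:dom-lip} and~\ref{pro:convex}. In both cases, the approximating functions vanish outside $W$.

If $\Pcal$ is locally complete, cover it by open balls $B_i$, $i\in\Nbb$, such that $2B_i$ has complete closure. Choose Lipschitz functions with $\chi_{B_i}\le\theta_i\le\chi_{2B_i}$, and put $\eta_i=\theta_i\prod_{j<i}(1-\theta_j)$ and $V_i=\{\eta_i>0\}$. Then $\sum_i\eta_i=1$, and $V_i\cap B_j=\emptyset$ for $i>j$. Each pair $(\eta_iu,W\cap V_i)$ is admissible. Given $\eps>0$, the same propositions provide continuous (respectively, Lipschitz) functions $f_i$ vanishing outside $V_i$ and upper gradients $\rho_i$ of $\eta_iu-f_i$ such that
\[
  \|\eta_iu-f_i\|_X+\|\rho_i\|_X\le(2c)^{-i}\eps.
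\]
The locally finite sum $f=\sum_if_i$ is continuous (respectively, locally Lipschitz), and $\sum_i\rho_i$ is an upper gradient of $u-f$. By \eqref{eq:RF}, $\|u-f\|_\NX\le\eps$.
\end{proof}

The case $\Omega_X=\Pcal$ deserves a separate statement.

\begin{thm}
\label{thm:main}
Let $\Pcal$ be complete. Let $X$ be a quasi-Banach function lattice with absolutely continuous quasi-norm such that $\chi_B\in X$ for every ball $B$. Then continuous functions are dense in $\NX$. If $\mu$ is countably finite-dimensional, in particular if it is doubling, then Lipschitz functions with bounded support are dense in $\NX$.
\end{thm}

\begin{exa}
The theorem applies to every Banach function space with absolutely continuous norm. It covers the Lorentz spaces $L^{p,q}$ for all $0<p,q<\infty$, the Orlicz spaces with a doubling Young function, and the spaces $L^{p(\cdot)}$ for every bounded measurable exponent $p(\cdot)\ge1$. In particular, the Poincar\'e inequalities and all the alternative conditions in \cite[Theorem~7.7 and Proposition~7.9]{Mal3} can be deleted. Note that for rough exponents, $N^1L^{p(\cdot)}(\Rbb^n)$ may be smaller than the Sobolev space defined by distributional derivatives, about which nothing is claimed.
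\end{exa}

\section{Spaces of infinite dimension}
\label{sec:infinite}

We now show that the hypothesis on the dimension cannot be removed, even for $X=L^p$. Hilbert cubes with a product measure were used in~\cite{ACD} to produce non-reflexive Sobolev spaces. The new ingredient is a truncation of the metric in each coordinate. It does not affect the lengths of curves, but it severely restricts the Lipschitz functions.

\begin{thm}
\label{thm:counter}
Let $\omega$ and $h$ be gauges, and suppose that $\liminf_{t\to0}h(t)/t^n=0$ for every $n\in\Nbb$. Then there are a compact metric space $\Pcal$ with $\Hcal^h(\Pcal)=0$, a non-atomic probability measure $\mu$ on $\Pcal$ with full support, and a continuous function $u$ with upper gradient $1$, such that the following holds. If
\begin{equation}
\label{eq:mod}
  |f(x)-f(y)|\le C\omega(d(x,y))\quad\text{for some $C$ and all }x,y\in\Pcal,
\end{equation}
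then every upper gradient $g$ of $u-f$ satisfies $\int_\Pcal g\,d\mu\ge1$.

Consequently, the functions satisfying \eqref{eq:mod} are not dense in $\NX$ for any Banach function space $X$ over $\Pcal$. For $\omega(t)=t$, this says in particular that (locally) Lipschitz functions are not dense in $N^{1,p}(\Pcal)$ for any $p\in[1,\infty]$.
\end{thm}

\begin{proof}
Choose $r_n\in(0,1/n)$ with $h(r_n)\le\frac1n(r_n/3n)^n$, and let $\ell_i=2^{-i}\min\{r_1,\dots,r_i\}$. Then choose $\delta_i\in(0,\ell_i]$ with $\omega(\delta_i)\le\ell_i/i$. Define
\[
  \Pcal=\prod_{i=1}^\infty[0,\ell_i],\qquad
  d(x,y)=\sum_{i=1}^\infty\min\{|x_i-y_i|,\delta_i\},\qquad
  u(x)=\sum_{i=1}^\infty x_i,
\]
and let $\mu$ be the product of the normalized Lebesgue measures. The metric $d$ induces the product topology. So $\Pcal$ is compact, $\mu$ has full support, and $u$ is continuous.

Split each of the first $n$ factors into at most $3n/r_n$ intervals of length at most $r_n/2n$. Since $\sum_{i>n}\ell_i\le r_n/2$, this covers $\Pcal$ by at most $(3n/r_n)^n$ sets of diameter at most $r_n$. As $(3n/r_n)^nh(r_n)\le1/n$, we get $\Hcal^h(\Pcal)=0$.

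Let $\gamma=(\gamma_i)_{i}$ be a curve and $n\in\Nbb$. Take a partition $(t_k)$ of $[0,l_\gamma]$ so fine that $|\gamma_i(t_k)-\gamma_i(t_{k-1})|\le\delta_i$ for all $k$ and all $i\le n$. Then
\[
  \sum_{i=1}^n|\gamma_i(l_\gamma)-\gamma_i(0)|
  \le\sum_k\sum_{i=1}^n|\gamma_i(t_k)-\gamma_i(t_{k-1})|
  \le\sum_kd(\gamma(t_k),\gamma(t_{k-1}))\le l_\gamma.
\]
Letting $n\to\infty$ shows that $1$ is an upper gradient of $u$.

Let $f$ satisfy \eqref{eq:mod} and let $g$ be an upper gradient of $u-f$. Fix $i$, as well as all coordinates except the $i$th, and consider
\[
  \gamma(t)=(x_1,\dots,x_{i-1},t,x_{i+1},\dots),\qquad0\le t\le\ell_i.
\]
This path is locally isometric, so it is a curve parametrized by arc length. The function $u$ increases by $\ell_i$ along it, whereas its endpoints are at distance $\delta_i$. Hence
\[
  \int_0^{\ell_i}g(\gamma(t))\,dt\ge\ell_i-C\omega(\delta_i)\ge\ell_i\Bigl(1-\frac Ci\Bigr).
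\]
We divide by $\ell_i$ and integrate over the remaining coordinates to obtain $\int_\Pcal g\,d\mu\ge1-C/i$. As $i$ was arbitrary, $\int_\Pcal g\,d\mu\ge1$.

If $X$ is a Banach function space, then $u\in\NX$ and $\|\cdot\|_{L^1}\le C'\|\cdot\|_X$ for some $C'$. Thus $\|u-f\|_\NX\ge1/C'$ for all $f$ as above. Finally, locally Lipschitz functions on a compact space are Lipschitz.
\end{proof}

If only Lipschitz functions are of interest, one may simply take $\ell_i=2^{-i}$ and $\delta_i=4^{-i}$. The choice $\omega(t)=1/\log(e+1/t)$ rules out all H\"older functions at once. Since $\omega$ is arbitrary, the continuous approximations in Theorem~\ref{thm:main} cannot be required to obey any universal modulus of continuity, even up to a constant factor.

\begin{cor}
\label{cor:gauge}
For a gauge $h$ and $p\in[1,\infty)$, the following are equivalent:
\begin{enumerate}
\item\label{it:c1} $\liminf_{t\to0}h(t)/t^n>0$ for some $n\in\Nbb$;
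\item\label{it:c2} Lipschitz functions are dense in $\NX(\Pcal)$ whenever $\Pcal$ is complete, $\Hcal^h$ is $\sigma$-finite on $\Pcal$, and $X$ is as in Theorem~\ref{thm:main};
\item\label{it:c3} Lipschitz functions are dense in $N^{1,p}(\Pcal)$ whenever $\Pcal$ is compact and $\Hcal^h(\Pcal)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Under \ref{it:c1}, a space with $\sigma$-finite $\Hcal^h$ has Hausdorff dimension at most $n$, so Theorem~\ref{thm:main} gives \ref{it:c2}. Statement \ref{it:c3} is a special case of \ref{it:c2}, and it implies \ref{it:c1} by Theorem~\ref{thm:counter}.
\end{proof}

The corollary concerns conditions on the size of $\Pcal$. An individual space of infinite dimension may well have the density property, for instance when $p>1$ and $N^{1,p}$ is reflexive \cite[Theorem~7.12]{AILP}.

\begin{rem}
Density may fail on compact geodesic spaces as well. Embed the above $\Pcal$ isometrically in a Banach space and let $\Pcal'$ be its closed convex hull. Add to $\mu$ a finite measure with atoms at all points of a countable dense subset $D$ of $\Pcal'\setminus\Pcal$, and extend $u$ by zero. Every curve not contained in $\Pcal$ has positive length in the null set $S=\Pcal'\setminus(\Pcal\cup D)$. So $1+\infty\chi_S$ is an upper gradient of $u$, and $u\in N^{1,p}(\Pcal')$. Restriction to $\Pcal$ shows that $u$ is not a limit of Lipschitz functions.
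\end{rem}

\section{Non-complete spaces}
\label{sec:noncomplete}

We return to the setting of \cite[Theorem~4.6]{Mal3}. There, $\mu$ is doubling and $\Pcal$ supports a \emph{$p$-Poincar\'e inequality}, i.e., there are constants $C$ and $\lambda\ge1$ such that
\[
  \fint_B\Bigl|u-\fint_Bu\,d\mu\Bigr|\,d\mu\le C\diam(B)\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B$, all $u\in L^1_\loc$ and all upper gradients $g$ of $u$. Condition \eqref{eq:weak} forces $M_pv<\infty$ a.e.\ for $v\in X$, and hence $X\subset L^p_\loc$. We assume only this inclusion.

Let $\widehat\Pcal$ be the completion of $\Pcal$. It carries the doubling measure given on Borel sets by $\hat\mu(A)=\mu(A\cap\Pcal)$. Let $\widehat X$ be the lattice over $\widehat\Pcal$ with $\|v\|_{\widehat X}=\|v|_\Pcal\|_X$. Its quasi-norm is absolutely continuous if that of $X$ is.

\begin{thm}
\label{thm:completion}
Let $\mu$ be doubling and let $\Pcal$ support a $p$-Poincar\'e inequality, $1\le p<\infty$. Suppose that $X\subset L^p_\loc$ has absolutely continuous quasi-norm. Then $u\in\NX$ is a limit of Lipschitz functions if and only if it agrees q.e.\ with the restriction of a function in $N^1\widehat X(\widehat\Pcal)$ that vanishes outside $\Omega_{\widehat X}$.
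\end{thm}

\begin{proof}
Restriction to $\Pcal$ does not increase the Newtonian quasi-norm, so the condition is sufficient by Theorem~\ref{thm:general} applied on $\widehat\Pcal$.

For the converse, let $f\in\NX$ be Lipschitz with an upper gradient $g\in X$, and put $\Lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. We recall why $\Lip f\le C'g$ a.e., with $C'$ independent of $f$ and $g$, cf.~\cite{Che}. Let $g^r(x)=\sup_{0<t<r}(\fint_{B(x,t)}g^p\,d\mu)^{1/p}$. The usual telescoping argument \cite[Theorem~3.2]{HajKos} gives
\[
  |f(x)-f(y)|\le C_1d(x,y)(g^r(x)+g^r(y))\quad\text{if }d(x,y)<r/C_1,
\]
where $C_1$ depends only on the doubling and Poincar\'e constants. If $x\in A=\{g^r\le b\}$ is a density point of $A$, then $\dist(y,A)=o(d(x,y))$ as $y\to x$, by the doubling property. Since $f$ is Lipschitz, it follows that $\Lip f(x)\le2C_1b$. As $g^r\to g$ a.e.\ when $r\to0$, we obtain $\Lip f\le2C_1g$ a.e.\ by considering rational $r$ and $b$.

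The Lipschitz extension $\hat f$ of $f$ to $\widehat\Pcal$ has the upper gradient $\Lip\hat f$, which equals $\Lip f$ on $\Pcal$. Hence $\|\hat f\|_{N^1\widehat X}\le\max\{1,2C_1\}\|f\|_\NX$. If Lipschitz functions $f_n$ converge to $u$ in $\NX$, then their extensions converge in $N^1\widehat X$ by (N1). The limit vanishes q.e.\ outside $\Omega_{\widehat X}$ by Theorem~\ref{thm:general}, and we redefine it to be zero there. Its restriction agrees with $u$ q.e.\ by (N2).
\end{proof}

For lattices with $\Omega_{\widehat X}=\widehat\Pcal$, the only role of \eqref{eq:weak} is thus to ensure that Newtonian functions extend to the completion. The next example, a variant of a construction of Zhikov~\cite{Zhi}, shows that the extension need not exist without \eqref{eq:weak}. It also shows that the word ``locally'' cannot be removed from the last sentence of Theorem~\ref{thm:general}.

\begin{exa}
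The punctured disc $\Pcal=\{x\in\Rbb^2:0<|x|<1\}$ with the Lebesgue measure is doubling and supports a $1$-Poincar\'e inequality. Let $S=\{x\in\Pcal:|x_2|<|x_1|\}$ and $X=L^1(w\,dx)$, where $w(x)=1/|x|$ in $S$ and $w=1$ elsewhere. Then $L^\infty\subset X\subset L^1$, and the norm of $X$ is absolutely continuous. The function
\[
  u(x)=\max\{-1,\min\{1,x_1/|x_2|\}\}
\]
equals the sign of $x_1$ in $S$, and it has an upper gradient of the form $C|x|^{-1}\chi_{\Pcal\setminus S}\in X$. Let $f$ be Lipschitz, extended continuously to the origin, and let $g$ be an upper gradient of $u-f$. On each radius contained in $S$,
\[
  |{\pm1}-f(0)|\le\int_0^1(|u-f|+g)(re^{i\theta})\,dr,
\]
where $\pm1$ is the value of $u$ on that radius. Since $w\,dx=dr\,d\theta$ in $S$, integration in $\theta$ gives $\|u-f\|_\NX\ge\frac\pi2(|1-f(0)|+|1+f(0)|)\ge\pi$.
\end{exa}

Our last result shows that local completeness cannot be omitted from Theorem~\ref{thm:general}, or from the theorem of~\cite{EBPC}. A function is \emph{weakly quasicontinuous} if its restriction to the complement of a set of arbitrarily small capacity is continuous.

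\begin{pro}
\label{pro:plane}
There is a set $\Pcal\subset\Rbb^2$ with an Ahlfors $2$-regular measure, and a function $u$ that belongs to $N^{1,p}(\Pcal)$ for every $p\in[1,\infty)$, such that $u$ is neither weakly quasicontinuous nor a limit of continuous functions in any of these spaces.
\end{pro}

\begin{proof}
Split $[0,1]$ into two sets $E$ and $F$ of inner Lebesgue measure zero. Each of them meets every Borel subset of $[0,1]$ of positive measure. Let
\[
  \Pcal=(E\times[-1,0])\cup(F\times(0,1])\subset Q=[0,1]\times[-1,1],
\]
and let $\mu$ be the outer Lebesgue measure restricted to subsets of $\Pcal$. By Fubini's theorem, all Borel subsets of $Q\setminus\Pcal$ are null. Hence $\mu(A\cap\Pcal)=|A|$ for every Borel set $A\subset Q$. In particular, $\mu$ is Borel regular and Ahlfors $2$-regular.

Let $u$ be the characteristic function of $F\times(0,1]$. Since $F$ contains no interval, a curve in $\Pcal$ is vertical as long as it stays in $F\times(0,1]$. It cannot leave this set, because $F\times\{0\}$ is disjoint from $\Pcal$. So $u$ is constant on every curve and belongs to every $N^{1,p}$. As $\mu$ is finite, it suffices to prove the remaining assertions for $p=1$.

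Suppose that $\|v\|_{N^{1,1}}<1/2$. Choose an upper gradient $g$ of $v$ and a Borel function $\rho\ge0$ on $Q$ such that $\rho\ge|v|+g$ on $\Pcal$ and $\int_Q\rho<1/2$. The Borel set
\[
  T=\biggl\{x\in[0,1]:\int_{-1}^1\rho(x,y)\,dy<\frac12\biggr\}
\]
has positive measure. For $x\in T$, the set $J_x=\Pcal\cap(\{x\}\times\Rbb)$ is a segment of length one, and $\sup_{J_x}|v|\le\int_{J_x}(|v|+g)\,ds<1/2$. Pick a density point $x$ of $T$ that belongs to $E\cap T$, and points $x_k\in F\cap T$ with $x_k\to x$. Then $z_k=(x_k,1/k)$ tends to $z=(x,0)$ in $\Pcal$, and
\[
  u(z_k)=1,\qquad u(z)=0,\qquad|v(z_k)|<\tfrac12,\qquad|v(z)|<\tfrac12.
\]
If $v=u-f$, then $f(z_k)>1/2>f(z)$, so $f$ is not continuous. Thus $\|u-f\|_{N^{1,1}}\ge1/2$ for all continuous $f$. If instead $C_{L^1}(S)<1/2$, choose $v$ as above with $v\ge1$ on $S$. Then $z$ and all $z_k$ lie outside $S$, so $u|_{\Pcal\setminus S}$ is not continuous.
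\end{proof}

The set $\Pcal$ in this proof is not Lebesgue measurable. We do not know whether continuous functions are dense in $N^{1,p}(\Pcal)$ whenever $\Pcal$ is a Borel subset of its completion.

\begin{thebibliography}{99}

\bibitem{ACD} L.~Ambrosio, M.~Colombo and S.~Di~Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015), 1--58.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem{AILP} L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Local and semilocal Poincar\'e inequalities on metric spaces}, arXiv:1703.00752.

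\bibitem{BBM} A.~Bj\"orn, J.~Bj\"orn and L.~Mal\'y, \emph{Non-quasicontinuous Newtonian functions and outer capacities based on Banach function spaces}, arXiv:2503.21665.

\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{CosMir} \c{S}.~Costea and M.~Miranda Jr., \emph{Newtonian Lorentz metric spaces}, arXiv:1104.3475.

\bibitem{DPR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, arXiv:2012.01892.

\bibitem{EBPC} S.~Eriksson-Bique and P.~Poggi-Corradini, \emph{Density of continuous functions in Sobolev spaces with applications to capacity}, arXiv:2303.00649.

\bibitem{EBS} S.~Eriksson-Bique and E.~Soultanis, \emph{Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential}, arXiv:2102.08097.

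\bibitem{HajKos} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{HarHasPer} P.~Harjulehto, P.~H\"ast\"o and M.~Pere, \emph{Variable exponent Sobolev spaces on metric measure spaces}, Funct. Approx. Comment. Math. \textbf{36} (2006), 79--94.

\bibitem{HeiKos} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{LucPas} D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Yet another proof of the density in energy of Lipschitz functions}, Manuscripta Math. \textbf{175} (2024).

\bibitem{Mal1} L.~Mal\'y, \emph{Newtonian spaces based on quasi-Banach function lattices}, arXiv:1210.1442.

\bibitem{Mal3} L.~Mal\'y, \emph{Regularization of Newtonian functions on metric spaces via weak boundedness of maximal operators}, arXiv:1404.7068.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, Cambridge, 1995.

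\bibitem{Sha} N.~Shanmugalingam, \emph{Newtonian spaces: an extension of Sobolev spaces to metric measure spaces}, Rev. Mat. Iberoam. \textbf{16} (2000), 243--279.

\bibitem{Tuo} H.~Tuominen, \emph{Orlicz--Sobolev spaces on metric measure spaces}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{135} (2004).

\bibitem{Zhi} V.~V.~Zhikov, \emph{Weighted Sobolev spaces}, Sb. Math. \textbf{189} (1998), 1139--1170.

\end{thebibliography}

\end{document}
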